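\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ONE}{{\mathbf 1}}
\DeclareMathOperator{\Div}{Div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Finitely dependent smooth velocity fields]{Finitely dependent smooth velocity fields with arbitrary trajectories or without Taylor diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every space dimension $n\ge2$, finite range of dependence of a smooth stationary velocity field puts no restriction on the large-scale motion of a passive particle: for every Lipschitz path $\Gamma$, we construct such a field in which, with probability 1, the position of the particle at time $t$ is $\Gamma(t)+o(t)$. We also construct incompressible mean zero fields of finite range in which the particle is ballistic, and others in which its velocity is ergodic but the law of large numbers holds arbitrarily slowly. Thus the central limit theorem of turbulent diffusion fails for this class of fields.
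\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

A recurring question in stochastic homogenization of Hamilton--Jacobi (HJ) equations and in First Passage Percolation (FPP) is whether paths in a stationary medium are asymptotically straight, see \cite{ADH}. Ergodic media can be very irregular in this respect (\cite{HM}, \cite{BH}, \cite{Zil}), and many positive results assume a finite range of dependence (\cite{AC}, \cite{DSZ}).

The simplest version of the question concerns a passive particle carried by a random vector field. Starting from the lattice example of \cite{CK}, Bakhtin and Li constructed a weakly mixing planar field without asymptotic directions \cite{BL18}. Later they found a polynomially mixing one \cite{BL19}; see also \cite{BZZ}. These examples rely on corridors of heavy-tailed length, so the medium itself remembers where the particle has to go. As noted in \cite{BL19}, finite range of dependence restores straightness for planar fields with nonnegative components. For nearest-neighbor walks in one space dimension, fast polynomial mixing suffices \cite{BHT}. In higher dimensions, there is a law of large numbers for finite range fields with a dominant mean once molecular diffusion is added \cite{KK}.

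For incompressible fields one expects more. According to the picture going back to Taylor \cite{Tay}, a particle in a rapidly decorrelating flow drifts with the mean velocity of the flow and fluctuates diffusively, see the review \cite{MK}. For Gaussian fields that decorrelate in finite time, this was proved in \cite{KP}.

The purpose of this paper is to show that in two or more space dimensions neither straightness nor Taylor diffusion follows from finite range of dependence, and that in fact every macroscopic trajectory is possible.

Our fields transport small boxes of fluid along a system of space-time paths that never begin, end or merge. The medium has no memory, but the particle does: it remembers whether it is in a box, and its position there can serve as a clock. The main difficulty is to make such a system both finitely dependent and invariant under all real translations. A periodic system with a random shift is of no use, since the shift can be read off everywhere. We start from the finitely dependent coloring of Holroyd and Liggett \cite{HL} and round a constant flux to an integer one in a random gauge. The rounding imitates the mechanism that makes the zeros of the Gaussian entire function stationary although the function is not, see \cite{ST}. The dynamics in the boxes is in the spirit of the wandering domains with prescribed itineraries of \cite{CV}.

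\medskip

We now turn to precise statements. A random field or a marked point process is \emph{finitely dependent} if, for some $R<\infty$ (its range), its restrictions to any two Borel sets at distance greater than $R$ are independent. We call a random velocity field $u:\R\times\R^n\to\R^n$ \emph{admissible} if it is stationary under all translations of $\R\times\R^n$, finitely dependent, and $C^\infty$, with $u$ and each of its derivatives bounded by deterministic constants. The trajectory of the particle is defined by
\begin{equation}\label{eq:ode}
\dot X(t)=u(t,X(t)),\qquad X(0)=0.
\end{equation}

\begin{theorem}\label{th:path}
Let $n\ge2$ and let $\Gamma:[0,\infty)\to\R^n$ be any Lipschitz path. There is an admissible field $u$ such that, with probability $1$,
\[
X(t)=\Gamma(t)+o(t),\qquad t\to\infty.
\]
\end{theorem}

If $u$ is divergence-free, then the \emph{Lagrangian process} $u_t=u(t+\cdot\,,X(t)+\cdot\,)$ is stationary \cite{PS}, so $X(t)/t$ converges by the ergodic theorem. Finite dependence neither identifies the limit nor provides any rate of convergence.

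\begin{theorem}\label{th:incompressible}
Let $n\ge2$.
\begin{enumerate}[\rm(a)]
\item There is an admissible divergence-free field $u$ with $\E u=0$ such that $X(t)/t$ converges a.s.\ to a random vector taking exactly two values, both nonzero.
\item For every positive function $h(t)=o(t)$, there is an admissible divergence-free field $u$ with $\E u=0$ whose Lagrangian process is ergodic, so that $X(t)/t\to0$ a.s., and a deterministic sequence $t_j\to\infty$ such that $|X(t_j)|/h(t_j)\to\infty$ a.s.
\end{enumerate}
\end{theorem}

In (a), and in (b) with $h(t)=\sqrt t$, the family $X(t)/\sqrt t$ is not tight. Both theorems are false for $n=1$: the first by the remark from \cite{BL19} quoted above, the second because an admissible divergence-free field is then constant. By stationarity, the conclusions hold for every fixed starting point, hence a.s.\ for Lebesgue almost all of them. Unlike in \cite{BL18}, we make no claim about all starting points simultaneously. Our fields are not isotropic.

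Theorem~\ref{th:path} has several immediate consequences for time-independent media in $\R^d$, $d=n+1\ge3$.

First, let $A(t,x)=(Lt,Lt+x^1,\dots,Lt+x^n)$ with $L>\sup|u|$. The pushforward of $(1,u)$ under $A$ is a smooth, stationary, finitely dependent vector field with positive components. If $\Gamma(t)/t$ has no limit, then almost all of its integral curves have no asymptotic direction.

Second, let $v=(1,u)$, and let $\Gamma$ have constant velocity on each interval $[j!,(j+1)!]$, these velocities being dense in the unit ball. The solution $\theta^\eps(t,z)$ of the linear HJ equation $\partial_t\theta^\eps=v(z/\eps)\cdot\nabla\theta^\eps$ with continuous initial datum $\theta_0$ has the same law as $\theta_0(z+(t,\eps X(t/\eps)))$. Hence for \emph{every} $|w|\le1$ it converges in probability to $\theta_0(z+t(1,w))$ along a subsequence of $\eps_j=1/(j!\sqrt j)$. So the homogenization theorem of \cite{DSZ} for oriented dynamics does not extend to dynamics depending on the environment.

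Third, $dt^2+|dx-u\,dt|^2$ is a smooth, uniformly elliptic, stationary, finitely dependent Riemannian metric. The length of any path is at least the increment of $t$, with equality for the integral curves of $(1,u)$. These curves are therefore geodesic rays, and almost all of them follow $(t,\Gamma(t))$ up to $o(t)$.

The plan of the paper is as follows. In Section~\ref{sec:lanes} we construct the system of paths, and in Section~\ref{sec:field} a velocity field that moves boxes along them. Theorems~\ref{th:path} and~\ref{th:incompressible} are proved in Sections~\ref{sec:path} and~\ref{sec:incompressible}, which are independent of each other. Section~\ref{sec:appendix} contains the results we quote and the construction of the underlying point process.

\section{Constructing a system of lanes from a point process}\label{sec:lanes}

Throughout, $n\ge2$, $d=n+1$, and points of $\R^d$ are written as $p=(t_p,x_p)$. We say that one random object is obtained from another by a \emph{local rule} if its restriction to any set is determined by the restriction of the other to a neighborhood of that set of a fixed radius. Local rules and the addition of i.i.d.\ marks preserve finite dependence. All enumerations and orientations are chosen by means of the lexicographic order, so they commute with translations.

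Recall that a Delaunay cell of a point set is a $d$-dimensional convex hull of the points lying on a sphere with no points inside. The next lemma is proved in Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:delone}
There are $\delta\in(0,1)$ and a stationary finitely dependent point process $\Pc\subset\R^d$, with points at mutual distances at least $\delta$, such that:
\begin{enumerate}[\rm(i)]
\item every closed unit ball meets $\Pc$, and the Delaunay cells are simplices, so they triangulate $\R^d$;
\item the projection of every $n$-dimensional face onto $\{t=0\}$ has volume at least~$\delta$;
\item if the circumcenters $p,q$ of two different cells satisfy $|p-q|\le20n$, then $|t_p-t_q|\ge\delta$ and $|x^1_p-x^1_q|\ge\delta$.
\end{enumerate}
\end{lemma}

We call the circumcenters \emph{nodes}. Circumradii are at most $1$, so every point of $\R^d$ is within distance $1$ of a node. Let two cells with nodes $p,q$ share an $n$-face $F$. By (ii), the vector $(1,0)$ is transversal to $F$. If it points from the first cell to the second, we draw a directed \emph{edge} $pq$. This gives a connected graph with edges of length at most~$2$.

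All edges go forward in time (this is a case of the acyclicity theorem of \cite{Ede}). Indeed, $q-p$ is orthogonal to $F$. If $v_0$ is a vertex of $F$ and $v$ is the vertex of the second cell opposite to $F$, then $|v-p|>|v_0-p|$ and $|v-q|=|v_0-q|$, whence $(v-v_0)\cdot(q-p)>0$. So $q-p$ is a normal to $F$ pointing to the same side as $(1,0)$, and $t_q>t_p$. By (iii), $t_q-t_p\ge\delta$.

The following lemma is the central step of the construction.

\begin{lemma}\label{lem:flux}
There are constants $w_*,B>0$ with the following property. For every $w\in\R^n$ with $|w|\le w_*$, the edges can be marked with uniformly bounded random integers $\mu(pq)\ge1$ such that $(\Pc,\mu)$ is stationary and finitely dependent, the sums of $\mu$ over the incoming and the outgoing edges agree at every node, and
\begin{equation}\label{eq:flux}
\E\sum_{pq:\ p\in[0,1)^d}\mu(pq)\,(q-p)=B\,(1,w).
\end{equation}
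\end{lemma}

\begin{proof}
Let $\omega$ be the constant $n$-form whose integral over an oriented hypersurface is the flux of $(1,w)$ through it. Let $\alpha$ be an $(n-1)$-form with linear coefficients such that $d\alpha=\omega$. Given $\Pc$, attach independent uniform variables $\varphi(F'')\in[0,1)$ to the $(n-2)$-faces of the triangulation. For $(n-1)$-faces $F'$ and $n$-faces $F$, set
\[
\beta(F')=\Big\{B\int_{F'}\alpha+\varphi(\partial F')\Big\},\qquad
\mu(F)=B\int_F\omega-\beta(\partial F).
\]
Here $\{\cdot\}$ is the fractional part, faces carry their lexicographic orientations, and $\varphi,\beta,\mu$ are extended to chains by linearity. By Stokes' formula and $\partial\partial=0$, we have $\beta(\partial F)\equiv B\int_F\omega \pmod 1$. Thus $\mu(F)$ is an integer. For the same reasons, $\mu$ vanishes on the boundary of every cell.

Let $\mu(pq)$ be the value of $\mu$ on the face crossed by $pq$, oriented in the direction of the edge. Then $\mu$ is conserved at the nodes. By (ii), the flux of $(1,w)$ through this face is at least $\delta/2$ if $w_*$ is small. Since $|\beta(\partial F)|\le n+1$, we get $\mu(pq)\ge1$ for $B=2(n+2)/\delta$.

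The marks $\beta$ and $\mu$ are obtained from $(\Pc,\varphi)$ by a local rule, so $(\Pc,\mu)$ is finitely dependent. This rule does not commute with translations: a translation replaces $\alpha$ by $\alpha+\alpha'$, where $\alpha'$ is a constant $(n-1)$-form. However, $n-1\ge1$, so $\alpha'=d\eta$ for an $(n-2)$-form $\eta$. Adding $\alpha'$ to $\alpha$ has the same effect on $\beta$ as replacing $\varphi(F'')$ by $\{\varphi(F'')+B\int_{F''}\eta\}$. Given $\Pc$, the new variables are again independent and uniform. Hence $(\Pc,\beta)$ is stationary, and so is $(\Pc,\mu)$.

To prove \eqref{eq:flux}, let $f$ be a linear function and let $U$ be the union of the cells with nodes in $[0,L)^d$. Summation by parts gives
\[
\sum_{pq:\ p,q\in[0,L)^d}\mu(pq)f(q-p)=\sum_{F\subset\partial U}f(p_F)\Big(B\int_F\omega-\beta(\partial F)\Big),
\]
where $F$ is oriented outwards and $p_F$ is the node of the adjacent cell of $U$. There are $O(L^n)$ such faces. The terms with $\omega$ add up to
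\[
B\int_{\partial U}f\omega+O(L^n)=Bf(1,w)L^{d}+O(L^n).
\]
Since $\partial\partial U=0$, each $\beta(F')$ is multiplied by a sum of differences of values of $f$ at nearby nodes, so the terms with $\beta$ add up to $O(L^n)$. Now take expectations, divide by $L^d$, and let $L\to\infty$.
\end{proof}

Fix vectors $w_1,\dots,w_m$ of norm at most $w_*$, and construct $\mu_1,\dots,\mu_m$ with independent copies of $\varphi$. By the same proof, the \emph{network} $(\Pc,\mu_1,\dots,\mu_m)$ is stationary and finitely dependent. We replace each edge $pq$ by $\mu_i(pq)$ \emph{strands of type} $i$, for $i=1,\dots,m$. The strands of each type leaving a node are numbered $1,2,\dots$, and their number is at most a constant $M$. Those numbered $1$ are called \emph{first}.

Independently at each node and for each type, we choose a uniformly random bijection from the incoming to the outgoing strands, called the \emph{routing}. This joins the strands into bi-infinite paths called \emph{lanes}. We view a lane as a piecewise linear function $\gamma:\R\to\R^n$. Let $N_\gamma(s,t)$ be the number of its first strands that start during $[s,t)$. Let $\rho$ be the intensity of the nodes and $\tau=B/\rho$. For a lane of type $i$, put
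\[
\Delta_\gamma(s,t)=\big|(t-s,\gamma(t)-\gamma(s))-\tau N_\gamma(s,t)(1,w_i)\big|.
\]

\begin{lemma}\label{lem:lln}
With probability $1$, every lane satisfies $\Delta_\gamma(0,t)=o(t)$ as $t\to\infty$. In particular, $\gamma(t)/t\to w_i$ for every lane of type $i$.
\end{lemma}

\begin{proof}
To a strand of type $i$ from $p$ to $q$, assign the vector
\[
f=q-p-\tau(1,w_i)\ONE\{\text{the strand is first}\}.
\]
Exactly one first strand of type $i$ leaves each node, so the Palm mean of $f$ is zero by \eqref{eq:flux}. Passing to the next strand of the lane is a bijection commuting with translations, so it preserves the Palm distribution (Theorem~\ref{th:invariance}(b)). By the ergodic theorem, a.s.\ the forward and backward averages of $f$ exist and coincide for every strand.

Condition on the network. The forward average for a strand from $p$ to $q$ depends on the routings at times at least $t_q$, and the backward one on those at times at most $t_p$. Being equal and conditionally independent, they are determined by the network. Any incoming strand at a node is routed to any outgoing one of its type with positive conditional probability, so the two have the same average. The graph is connected and every edge carries strands of type $i$, so all strands of this type have the same average. This common value is translation invariant, hence deterministic by finite dependence. Therefore it equals the Palm mean. Since every strand lasts between $\delta$ and $2$ units of time, the lemma follows.
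\end{proof}

\section{Constructing a smooth velocity field from the lanes}\label{sec:field}

In this section and the next, distances in $\R^n$ are measured in the maximum norm, and $Q(x,r)$ is the closed cube with center $x$ and radius $r$. For an antisymmetric matrix field $\Psi$, the vector field $(\Div\Psi)^k=\sum_j\partial_j\Psi^{kj}$ is divergence-free. For $\xi\in\R^n$, the matrix $\Psi_\xi^{kj}(x)=(\xi^kx^j-\xi^jx^k)/(n-1)$ satisfies $\Div\Psi_\xi=\xi$.

\begin{lemma}\label{lem:move}
Let $Z\subset\R^n$ be a finite set with points at mutual distances at least $10r$. Let $x',x''$ be at distance at least $5r$ from $Z$ and at most $10$ from each other. There is a smooth divergence-free velocity field on $[0,1]\times\R^n$ whose flow carries $Q(x',r)$ to $Q(x'',r)$ by translations. It vanishes on the cubes $Q(z,r)$, $z\in Z$, and outside the $13r$-neighborhood of the segment $[x',x'']$. Each of its derivatives is bounded in terms of $n$ and $r$, and the construction is measurable and commutes with translations.
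\end{lemma}

\begin{proof}
The cubes $Q(z,5r)$ have disjoint interiors, and their boundaries are connected because $n\ge2$. Replace each part of the segment inside such a cube by a polygonal path on its boundary, chosen by a fixed rule. This gives a path of bounded length. Mark a bounded number of points on it, including the endpoints, with consecutive ones at distance at most $r$. Let $\zeta(t)$ run smoothly through the polygon with these vertices, stopping at each of them. It stays at distance at least $4r$ from $Z$. Take the field
\[
\Div\big[\chi((x-\zeta(t))/r)\,\Psi_{\dot\zeta(t)}(x-\zeta(t))\big],
\]
where $\chi$ is smooth, equals $1$ near $Q(0,1)$ and vanishes outside $Q(0,2)$.
\end{proof}

With each node $q$ we associate the \emph{plate}
\[
\Pi_q=[t_q,t_q+\delta/2]\times Q(x_q,5).
\]
The plates are disjoint by Lemma~\ref{lem:delone}(iii). Our velocity fields will vanish outside them.

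Fix points $z_{i,j}\in\R^n$, $i\le m$, $j\le M$, at mutual distances at least $100$. Fix $C_0\ge100$ such that they lie in $Q(0,C_0)$, and let $\eps=\delta/(100C_0)$. The \emph{spot} of the $j$-th strand of type $i$ leaving $p$ is $x_p+\eps z_{i,j}$. Every lane owns a \emph{box}, which is a cube of radius $6\eps$. Between the plates of two consecutive nodes of the lane, the box rests with its center at the spot of the corresponding strand.

Let $Z_q$ be the set of spots in $Q(x_q,6)$ of those strands $pp'$ that satisfy $t_p<t_q\le t_{p'}$. By Lemma~\ref{lem:delone}(iii), such a strand has $t_p\le t_q-\delta$, and either $p'=q$ or $t_{p'}\ge t_q+\delta$. So no other plate handles these boxes while $\Pi_q$ is active. Also by (iii), the points of $Z_q$ and the spots of the strands leaving $q$ are at mutual distances at least $60\eps$.

We divide the time interval of $\Pi_q$ into three equal \emph{stages}. In the first stage, the boxes of the strands ending at $q$ are moved, one after another, to the spots prescribed by the routing. Each move uses Lemma~\ref{lem:move} with $r=6\eps$ and with $Z$ consisting of the current centers of the other boxes from $Z_q$. This stage is supported inside $Q(x_q,3)$, and it translates or fixes every box. We denote the set of centers after it by $Z_q'$. The other two stages are specified in the following sections.

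Whenever we run a flow for unit time as a part of a stage, we fit it into its time slot by a smooth time change that is constant near the endpoints. The field in $\Pi_q$ will always be obtained from the network near $q$ and independent marks at $q$, by a rule commuting with translations, and with deterministic bounds on all derivatives. Hence all fields constructed below are admissible.

\section{Velocity field with a prescribed trajectory}\label{sec:path}

Let $m=n+1$, and let $w_1,\dots,w_m$ be the vertices of a nondegenerate simplex with barycenter $0$, with $|w_i|\le w_*$. Indices of these vectors are read modulo $m$. Replacing $u(t,x)$ by $\Lambda u(t,x/\Lambda)$ multiplies $X$ by $\Lambda$. We may therefore assume that the Lipschitz constant of $\Gamma$ is so small that all its difference quotients have barycentric coordinates at least $1/(2m)$. The same then holds for $\tilde\Gamma(s)=\Gamma(2\tau s)/(2\tau)$.

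At each node, the boxes of the $m$ first strands will be placed on a ring, along which the particle can pass from one box to the next. We begin with the deterministic dynamics on this ring.

The \emph{ring} is $(\R/100m\Z)\times[-10,10]^{n-1}$, with coordinates $(y,c,\bar x)$, where $\bar x\in\R^{n-2}$. The $i$-th \emph{station} is the point $(100i,0,0)$, and the $i$-th \emph{window} is the cube of radius $1$ around it. We define two maps $E$ and $S$ of the ring.

Let $g$ be a smooth odd function that is nonnegative on $[0,\infty)$, vanishes on $[0,3/4]\cup[8,\infty)$, and whose time-one flow takes $1$ beyond $6$. Within distance $8$ of each station, consider the vector field obtained by applying $g$ to each coordinate measured from the station, and cut it off within distance $9$. Let $E$ be its time-one map. It fixes all points within distance $3/4$ of a station, and it sends points at distance in $(1,6]$ to points at distance in $(6,8]$.

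Let $S$ be the time-one map of the system
\begin{equation}\label{eq:ring}
\dot y=b(y)+\sum_{i=1}^m\lambda_i(e^{1/c})\,\chi(y-100i),\qquad \dot c=a(c),\qquad \dot{\bar x}=0,
\end{equation}
multiplied by a cutoff in $(c,\bar x)$ that equals $1$ on $[-2,2]^{n-1}$ and vanishes near the boundary. The functions here are smooth and have the following properties:
\begin{enumerate}[1.]
\item $b\ge0$ is $100$-periodic, nonincreasing on $[-1,0]$, zero on $[-1/2,1/2]$, and equal to $1000$ on $[3/4,100-3/4]$;
\item $0\le\chi\le1$, with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$;
\item $|a|\le1$, $a(c)=-c^2e^{-1/|c|}$ for $|c|\le1/4$, $a<0$ on $(-\infty,0)\cup(0,1/2)$, and $a>0$ on $(1/2,\infty)$;
\item $\lambda_i\ge0$, and the sum in \eqref{eq:ring} is understood as $0$ for $c\le0$.
\end{enumerate}
For $0<c\le1/4$, the \emph{clock} $s=e^{1/c}$ satisfies $\dot s=1$. The middle of the $i$-th window can be crossed only while $\lambda_i(s)>0$.

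\begin{lemma}\label{lem:ring}
The functions $\lambda_i$ can be chosen so that the field \eqref{eq:ring} is smooth and the following holds.
\begin{enumerate}[\rm(a)]
\item There is a nonempty open set $O\subset\{140<y<160\}$ such that every point of $S(O)$ stays in the union of the windows under every sequence of maps $S$ and~$E$.
\item Suppose that a point with $c\notin\{0,1/2\}$ stays in the union of the windows under some sequence of maps $S$ and $E$ that contains $S$ infinitely often. Let $i_k$ be its window before the $k$-th application of $S$. Then
\[
\sum_{k\le N}w_{i_k}=\tilde\Gamma(N)+o(N),\qquad \#\{k\le N: i_{k+1}\ne i_k\}=o(N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide each interval $[e^{\sqrt j},e^{\sqrt{j+1}}]$, $j\ge1$, into $m$ consecutive parts, with lengths proportional to the barycentric coordinates of the mean velocity of $\tilde\Gamma$ on this interval. Let $s_1<s_2<\cdots$ be all the endpoints, so that $[s_r,s_{r+1}]$ corresponds to $w_r$. Then
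\begin{equation}\label{eq:schedule}
s_{r+1}-s_r\asymp\frac{s_r}{\log s_r},\qquad
\sum_{r:\ s_r\le s}(s_{r+1}-s_r)w_r=\tilde\Gamma(s)+o(s).
\end{equation}
Put $\ell_r=s_r/\log^2s_r$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$, $\psi>0$ on $(0,\infty)$ and $\psi=1$ on $[1,\infty)$. For a large $r_0\equiv2\pmod m$, and numbers $\zeta_r\in[0,1)$ to be chosen, set
\[
\lambda_i(s)=\sum_{r\ge r_0,\ r\equiv i}\frac1{4\ell_r}\,
\psi\Big(\frac{s-s_{r+1}-\zeta_r}{\ell_r}\Big)\,\psi\Big(\frac{s_{r+m}-s}{\ell_r}\Big).
\]
The $k$-th derivative of $\lambda_i$ is $O((s^{-1}\log^2s)^{k+1})$, and $d/dc=-s\log^2s\;d/ds$. Hence every derivative of $\lambda_i(e^{1/c})$ is at most $s^{-1}$ times a power of $\log s$, and tends to $0$ as $c\downarrow0$. So \eqref{eq:ring} is smooth.

(a) We choose the $\zeta_r$ so that the passages between windows occur near half-integer clock times. We define them inductively, together with half-integers $T_r\in[s_r+1,s_r+8\ell_r]$, starting with any such $T_{r_0}$.

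Measure $y$ from station $r$. Consider a solution of \eqref{eq:ring} that passes $y=-3/4$ at a clock time within $1$ of $T_r$. Let $Y$ solve $\dot Y=b(Y)$, $Y(0)=-3/4$. Then $Y\le-1/2$ and $\dot Y$ is nonincreasing, so $\dot Y(s)\le1/s$. Since $\lambda_r$ vanishes on $[s_r,s_{r+1}+\zeta_r]$, at time $s_{r+1}+\zeta_r$ our solution is within $O(1/(s_{r+1}-s_r))$ of $Y(s_{r+1}-T_r)$. We compare it with the reference solution that takes exactly this value at this time.

During the next $\ell_r$ units of time, the integral of $\lambda_r$ is at most $1/4$. So both solutions stay in $[-3/4,-1/4]$, where $b$ is nonincreasing, and their distance does not grow. From then until they leave the window, the equation is autonomous with speed at least $1/(4\ell_r)$. The reference solution thus reaches $3/4$ at time $s_{r+1}+\zeta_r+D_r$, where $D_r\in[\ell_r,7\ell_r]$ does not depend on $\zeta_r$. Choose $\zeta_r$ so that this time is a half-integer, and call it $T_{r+1}$. Our solution reaches $3/4$ at time
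\[
T_{r+1}+O\big(\ell_r/(s_{r+1}-s_r)\big),
\]
and the error is at most $1/10$ if $r_0$ is large. In less than $1/10$ more, it arrives at distance $3/4$ before the next station. This completes the induction step.

Let $O$ be given by $140<y<160$, $|e^{1/c}-(T_{r_0}-1/2)|<1/10$ and $\bar x\in(-3/4,3/4)^{n-2}$. The induction applies to all solutions starting in $O$. After each application of $S$, the clock is within $1/10$ of an integer. The point is then within distance $3/4$ of a station, where $E$ is the identity.

(b) The map $E$ does not decrease $|c|$, and it does not change $c$ if $|c|\le3/4$. If $c<0$ or $c>1/2$, the point eventually leaves the windows. So $0<c<1/2$, and for large $k$ the clock at the $k$-th application of $S$ shows $k+\mathrm{const}$.

The map $E$ cannot move the point to another window, and crossing the middle part of a window takes a number of applications of $S$ that tends to infinity with $s$. So the windows are visited in cyclic order, and there are $o(N)$ changes.

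Let $r$ be large. While $s\in[s_r+2\ell_r,s_{r+1}-2\ell_r]$, we have $\lambda_r=0$, and $\lambda_i\ge1/(5\ell_r)$ for $i\not\equiv r$. The map $E$ decreases $y$ only if $y-100i<-3/4$, which is no longer the case after one application of $S$. Hence each window $i\not\equiv r$ is crossed in $O(\ell_r)$ applications of $S$. On the other hand, a point that enters window $r$ during this period stays there until the period ends. Therefore $i_k\equiv r$ for all but $O(\ell_r)=o(s_{r+1}-s_r)$ of the indices $k$ with the clock in $[s_r,s_{r+1}]$. The claim follows from \eqref{eq:schedule}.
\end{proof}

We can now complete the definition of $u$. Embed the ring in $\R^n$ by the identity on $[90,100m+10]\times[-10,10]^{n-1}$, bending the remaining part around in the plane of the first two coordinates. Let $z_{i,1}$ be the $i$-th station, and place the other $z_{i,j}$ at distance at least $100$ from the ring. Take $C_0$ so large that the ring lies in $Q(0,C_0)$. Fix a cube $Q(o,\theta)\subset O$ with $0<\theta\le1$. The \emph{seat} of a box is the concentric cube of radius $\eps$.

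In the second stage of $\Pi_q$, with probability $1/2$ nothing happens. Otherwise a \emph{capture} is attempted: we choose $\xi$ uniformly in $Q(x_q,4)$ and, if it is at distance at least $5\eps$ from $Z_q'$, we move $Q(\xi,\eps)$ to $Q(x_q+\eps o,\eps)$ by Lemma~\ref{lem:move} with $r=\eps$ and $Z=Z_q'$. This field vanishes on all seats. In the third stage, we run the flow generating $S$ or $E$, with probability $1/2$ each, in the coordinates $(x-x_q)/\eps$. All these choices are independent.

A particle in a seat keeps its position relative to the box until its lane is routed to a first strand. The seat then becomes a window, and $S$ or $E$ is applied. So, as long as the particle stays in seats, its coordinates at successive visits to rings form an orbit as in Lemma~\ref{lem:ring}.

\begin{lemma}\label{lem:capture}
With probability $1$, the particle \eqref{eq:ode} is in a seat at the start of all but finitely many of the plates it visits.
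\end{lemma}

\begin{proof}
The particle rests between plates and cannot cross their lateral boundaries. A particle resting at $x$ meets a plate with $x\in Q(x_q,3)$ within time $3$. So it visits an infinite sequence of plates, with nodes $q_1,q_2,\dots$. By Lemma~\ref{lem:delone}(iii), at most $J=3/\delta+1$ of them start in any time interval of length $3$.

Let $\Fc_j$ be generated by the network and all marks at $q_1,\dots,q_j$, including the routings. The node $q_{j+1}$ and the position of the particle at its time are $\Fc_j$-measurable. Given $\Fc_j$, the marks at $q_{j+1}$ have their original distribution. Let $A$ be the event in the statement. By L\'evy's zero-one law, it suffices to bound $\Pp(A\mid\Fc_j)$ below by a positive constant. There are three possibilities at the start of the plate of $q_{j+1}$.

\emph{The particle is outside all boxes.} With probability at least $2^{-J}$, no capture is attempted in the plates it visits before the first node $q$ for which it lies in $Q(x_q,3)$. Until then it rests and stays outside all boxes. The first stage of $\Pi_q$ maps boxes onto boxes, so after it the particle is still outside all boxes and in $Q(x_q,3)$. With probability $\frac14(\theta\eps/4)^n$, a capture is attempted with $\xi$ within $\theta\eps$ of the particle, and the third stage applies $S$. The capture then takes the particle to $x_q+\eps O$, and $A$ occurs by Lemma~\ref{lem:ring}(a).

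\emph{The particle is in a box but not in its seat.} With probability at least $2^{-J}/(2M)$, no capture is attempted in the plates it visits up to and including the one where its strand ends, the box is routed there to the first strand, and $E$ is applied. The particle is then outside all boxes, and the first case applies.

\emph{The particle is in a seat.} Either it is in a seat at the start of every later plate, and $A$ occurs, or one of the previous cases applies at the first plate where it is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:path}]
For a fixed realization, consider the starting points at time $0$ whose trajectories lie on a ring with $c\in\{0,1/2\}$ at the start of some third stage. They form a countable union of hypersurfaces. By stationarity and Fubini's theorem, a.s.\ the origin is not one of them.

Call a plate a \emph{visit} if the particle is in a window at the start of its third stage, and let $i$ denote the number of that window. By Lemmas~\ref{lem:capture} and~\ref{lem:lln}, there are infinitely many visits. The choice between $S$ and $E$ at a visit is a fair coin toss independent of the past. By the strong law for martingales with bounded increments, $S$ is chosen infinitely often and
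\begin{equation}\label{eq:coins}
\Sigma(t):=\sum_{\text{visits before }t}(1,w_i)=2\sum_{\text{visits with $S$ before }t}(1,w_i)+o(t).
\end{equation}
So Lemma~\ref{lem:ring}(b) applies from some visit on. In particular, the particle changes lanes $o(t)$ times before time $t$.

We claim that
\begin{equation}\label{eq:blocks}
(t,X(t))=\tau\Sigma(t)+o(t).
\end{equation}
The field and the lanes are jointly finitely dependent. Choose $R$ so large that their restrictions to times before $t-R$ and to times after $t-1$ are independent. Let $C=R\sup|u|+10$. For $K>R+1$, let $\Delta^K(t,x)$ be the maximum of $\Delta_\gamma(t,t+K)$ over the boundedly many lanes with $\gamma(t)\in Q(x,C)$, and set
\[
\Delta_j=\Delta^K\big(jK,X(jK-R)\big),\qquad j\ge1.
\]
The point $X(jK-R)$ is determined by the field before time $jK-R$. So $\Delta_j$ is independent of the field and the lanes before that time, and it has the law of $\Delta^K(0,0)$. Also, $\Delta_j$ is determined by time $(j+2)K-R$. Hence $(\Delta_{2j})$ and $(\Delta_{2j+1})$ are i.i.d.\ sequences.

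If the particle stays in the seat of one lane during $[jK,(j+1)K]$, then the increments of $(t,X(t))$ and $\tau\Sigma(t)$ over this interval differ by at most $\Delta_j+C'$, where $C'$ does not depend on $K$. The other intervals have density zero and contribute $O(K)$ each. Thus, a.s.,
\[
\limsup_{t\to\infty}\frac{|(t,X(t))-\tau\Sigma(t)|}{t}\le\frac{\E\Delta^K(0,0)+C'}{K}.
\]
The right-hand side tends to $0$ as $K\to\infty$, by Lemma~\ref{lem:lln} and bounded convergence. This proves \eqref{eq:blocks}.

Let $N(t)$ be the number of visits with $S$ before time $t$. Combining \eqref{eq:coins}, \eqref{eq:blocks} and Lemma~\ref{lem:ring}(b), we get $t=2\tau N(t)+o(t)$ and
\[
X(t)=2\tau\tilde\Gamma(N(t))+o(t)=\Gamma(2\tau N(t))+o(t)=\Gamma(t)+o(t).\qedhere
\]
\end{proof}

\section{Incompressible velocity field}\label{sec:incompressible}

In this section we use one type of lanes, with $w_1=w\ne0$, and any $z_{1,j}$ allowed in Section~\ref{sec:field}. The first stage of each plate is already divergence-free. The third stage is now empty, and the second one stirs the fluid everywhere except near the centers of the boxes.

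Let $\Kc$ be the set of smooth functions $\kappa:\R^n\to[0,1]$ that equal $1$ outside the Euclidean unit ball and vanish at $0$ together with all derivatives. It is completely metrizable in the $C^\infty$ topology. For $0\le r<1$, let $\Kc_r$ consist of those $\kappa\in\Kc$ whose zero set is the closed Euclidean ball of radius $r$ around $0$. Fix a smooth function $\chi_0\ge0$ that is positive exactly in the interior of $Q(0,5)$. For $\kappa\in\Kc$, put
\[
\kappa_q(x)=\chi_0(x-x_q)\prod_{z\in Z_q'}\kappa\Big(\frac{x-z}{\eps}\Big).
\]
Let $\Psi_q$ be an antisymmetric matrix whose entries above the diagonal are affine functions of $x-x_q$, with independent coefficients uniform on $[-1,1]$. In the second stage of $\Pi_q$, we run the flow of $\Div(\kappa_q\Psi_q)$ for unit time.

The resulting field $u=u^\kappa$ has the form $\Div\Psi$ with $\Psi$ bounded and stationary. So it is divergence-free, and $\E u=0$. If $\kappa\in\Kc_r$, we call the closed Euclidean ball of radius $r\eps$ at the center of a box its \emph{core}. The stirring field vanishes on the cores, so the flow carries each core along its lane by translations.

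\begin{lemma}\label{lem:ergodic}
Let $\kappa\in\Kc_r$, $0\le r<1$. Let $f$ be a bounded measurable function of the restriction of the velocity field to a bounded set. There is a constant $\bar f$ such that $T^{-1}\int_0^Tf(u_t)\,dt\to\bar f$ a.s.\ on the event that the origin is outside the cores at time~$0$.
\end{lemma}

\begin{proof}
Let $f^+(t,x)$ and $f^-(t,x)$ be the upper limits of the forward and backward time averages of $f$ along the trajectory through $(t,x)$. Both are constant along trajectories. By Theorem~\ref{th:invariance}(a) and the ergodic theorem, at each fixed point they are a.s.\ true limits and coincide. By Fubini's theorem and preservation of volume, a.s.\ we have $f^+(t,\cdot)=f^-(t,\cdot)$ almost everywhere, for all $t$.

Condition on the network and the routings, and fix a node $q$. Let $t'$ and $t''$ be the start and the end of its second stage, and restrict $x$ to $Q(x_q,5)$. The function $f^-(t',\cdot)$ depends only on the $\Psi_p$ with $t_p<t_q$, whereas $f^+(t',\cdot)$ depends only on those with $t_p\ge t_q$. Being independent and equal, they a.s.\ coincide almost everywhere with a nonrandom function $f_1$. In the same way, $f^\pm(t'',\cdot)$ coincide with a nonrandom function $f_2$.

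Write $\Phi_\Psi$ for the time-one map of $\Div(\kappa_q\Psi)$. Then $f_1=f_2\circ\Phi_\Psi$ almost everywhere, for almost all values $\Psi$ of $\Psi_q$. By continuity in $L^1$, this holds for all its values. Taking $\Psi=0$ gives $f_1=f_2$. Replacing $\Psi$ by $s\Psi$ and differentiating at $s=0$, we obtain
\[
\Div(\kappa_q\Psi)\cdot\nabla f_1=0
\]
in the sense of distributions, for all antisymmetric affine $\Psi$. For $\Psi=\Psi_\xi(\cdot-x_0)$, the field $\Div(\kappa_q\Psi)$ equals $\kappa_q(x_0)\xi$ at $x_0$. So these fields span $\R^n$ wherever $\kappa_q>0$, and $\nabla f_1=0$ there.

Every trajectory passes through the interior of some plate, since otherwise it would rest forever, which is impossible. Pulling back by the flow, we see that a.s.\ $f^+(0,\cdot)$ is essentially constant near every point outside the cores. The cores form a locally finite family of disjoint closed balls or points, so their complement in $\R^n$ is connected. Hence $f^+(0,\cdot)$ is essentially constant on this complement. Its value is invariant under spatial translations, so it is deterministic by finite dependence. Stationarity and Fubini's theorem give the claim at the origin.
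\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:incompressible}]
(a) Take $\kappa\in\Kc_r$ with $r>0$. The probability $\pi$ that the origin is in a core at time $0$ belongs to $(0,1)$. The limit $V=\lim X(t)/t$ exists a.s., and $\E V=\E u=0$. On the cores, $V=w$ by Lemma~\ref{lem:lln}. Outside them, $V$ is constant by Lemma~\ref{lem:ergodic}, so it equals $-\pi w/(1-\pi)$.

(b) We use a category argument of the kind familiar in ergodic theory since \cite{OU}. The set $\Kc_0$ is a $G_\delta$ in $\Kc$, since positivity on a compact set is an open condition. It is dense, as one sees by taking convex combinations with any one of its elements. The union of the $\Kc_r$ with $r>0$ is dense too. Indeed, if $\kappa\in\Kc_0$ and $\psi$ is as in the proof of Lemma~\ref{lem:ring}, then $\kappa(x)\psi(|x|/r-1)$ belongs to $\Kc_r$ for $r<1/2$. It converges to $\kappa$ in $C^\infty$ as $r\to0$, because $\kappa$ vanishes to infinite order at $0$.

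Let $U_j$ be the set of $\kappa\in\Kc$ such that, for some $t\ge j$,
\[
\Pp\big(|X(t)|>jh(t)\big)>1-2^{-j}.
\]
By (a), $U_j$ contains all $\Kc_r$ with $r>0$, so it is dense. If $\kappa'\to\kappa$, then $u^{\kappa'}\to u^\kappa$ uniformly, and the positions at time $t$ converge by Gronwall's inequality. So $U_j$ is open. By Baire's theorem, there is $\kappa\in\Kc_0\cap\bigcap_jU_j$.

For this $\kappa$ the cores are points, so the origin is a.s.\ outside them, and the Lagrangian process is ergodic by Lemma~\ref{lem:ergodic}. If $t_j$ is a time from the definition of $U_j$, then $|X(t_j)|/h(t_j)\to\infty$ a.s.\ by the Borel--Cantelli lemma.
\end{proof}

\section{Appendix}\label{sec:appendix}

We first state the known results that we use, and then prove Lemma~\ref{lem:delone}.

\begin{theorem}\label{th:invariance}
{\rm(a) (\cite{PS})} If $u$ is a space-time stationary, bounded, uniformly Lipschitz, divergence-free velocity field, then its Lagrangian process $(u_t)_{t\in\R}$ is stationary.

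{\rm(b) (Mecke's theorem, see \cite{HeL})} Let a bijection of the points of a stationary marked point process of finite positive intensity be given by a measurable rule commuting with translations. Then shifting the origin to its image preserves the Palm distribution.
\end{theorem}

To apply (b) to strands, one represents each of them by a separate point near its initial node.

\begin{theorem}[\cite{HL}]\label{th:HL}
There is a stationary random coloring of $\Z$ with four colors in which neighbors have different colors, and whose restrictions to any two sets at distance greater than $1$ are independent.
\end{theorem}

A set is \emph{$r$-separated} if its points are at mutual Euclidean distances at least $r$. The reduction of graph coloring to path coloring in the next proof follows \cite{HL} and \cite{Tim}.

\begin{lemma}\label{lem:color}
Let $\Xc\subset\R^d$ be an $r$-separated point process of range $R$, and let $L>0$. Its points can be colored so that any two within distance $L$ have different colors, with the number of colors depending only on $d$ and $L/r$. The colored process has range at most $R+2L$, and its law is invariant under every translation preserving the law of~$\Xc$.
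\end{lemma}

\begin{proof}
Join the points within distance $L$ of each other and direct the edges lexicographically. The degrees are at most $(1+2L/r)^d$. Give the edge from $x$ to $y$ the label $(i,j)$ if it is the $i$-th edge leaving $x$ and the $j$-th edge entering $y$. The edges with a given label partition $\Xc$ into directed paths, possibly infinite or consisting of one point. Given $\Xc$, color all these paths, for all labels, by independent copies of the process from Theorem~\ref{th:HL}. The color of a point is the list of its colors for all labels. Adjacent points get different colors.

A set $A$ cuts each path into maximal runs of consecutive points lying in $A$. Given $\Xc$, different runs are colored independently, each by the law of Theorem~\ref{th:HL}. So the conditional law of the colors in $A$ depends only on $\Xc$ in the $L$-neighborhood of $A$, and the colors in two sets at distance greater than $L$ are conditionally independent. This gives the bound on the range. Invariance is clear.
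\end{proof}

The doubling of scales in the next proof comes from distributed algorithms \cite{KMW}. For finitely dependent nets in discrete groups, see \cite{CT}.

\begin{lemma}\label{lem:net}
There is a stationary, finitely dependent, $1$-separated point process in $\R^d$ that meets every closed ball of radius $3$.
\end{lemma}

\begin{proof}
Given an $r$-separated process, color it by Lemma~\ref{lem:color} with $L=2r$. Go through the colors in order, keeping a point if no point within distance $2r$ has been kept before. The result is $2r$-separated, and every old point is within $2r$ of a kept one. The range increases by at most $Cr$, where $C$ depends only on $d$.

Start from the deterministic set $2^{-k}\Z^d$ and repeat this $k$ times. We get a $1$-separated process of range at most $C$, whose law is invariant under $2^{-k}\Z^d$. For large $k$, it meets every closed ball of radius $3$. The $1$-separated sets with this last property form a compact space in the vague topology, so we can take a subsequential weak limit as $k\to\infty$. The limit is invariant under dyadic translations, hence under all translations by continuity. Independence of integrals of continuous test functions supported in sets at distance greater than $C$ passes to the limit, so the limit is finitely dependent.
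\end{proof}

\begin{lemma}\label{lem:generic}
Let $\Xc$ be stationary, finitely dependent and $r$-separated, let $L>0$ and $0<\theta<r/2$. Let $P_1,\dots,P_k$ be nonzero polynomials, each depending on several points of $\R^d$ and invariant under their common translations. One can move each point of $\Xc$ by at most $\theta$, keeping the process stationary and finitely dependent, so that $|P_j|\ge\eta$ on all tuples of distinct points at mutual distances at most $L$, where $\eta>0$ is deterministic.
\end{lemma}

\begin{proof}
Color $\Xc$ by Lemma~\ref{lem:color} with $L+2\theta$ in place of $L$, and consider the tuples of distinct points at mutual distances at most $L+2\theta$. The points of such a tuple have different colors. On each tuple, $P_j$ is a polynomial in the displacements. Its norm, the largest modulus of a coefficient, is bounded below, because its terms of top degree are those of $P_j$.

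We fix the displacements color by color, keeping the norms of all partially evaluated polynomials bounded below. The displacement $\xi$ of a given point enters a bounded number of them. Expand each in the remaining variables, and select a coefficient that has the same norm as a polynomial in $\xi$. Finitely many nonzero polynomials are simultaneously nonzero at some point of the ball $|\xi|<\theta$. By compactness, there is a point of this ball at which each selected polynomial exceeds a fixed positive multiple of its norm in modulus. The multiple depends only on $d$, $\theta$, and the bounds on the degrees and the number of polynomials. We take the first such $\xi$ in a fixed dense sequence.

This is a local rule commuting with translations. After the last color, the polynomials are constants bounded away from zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delone}]
Scale the process of Lemma~\ref{lem:net} by $1/6$. Apply Lemma~\ref{lem:generic} with $\theta=1/20$, $L=20n+2$, and the following polynomials:
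\begin{enumerate}[1.]
\item the signed volume of the simplex spanned by $d+1$ points;
\item the signed volume of the simplex spanned by the spatial projections of $d$ points;
\item for two different, possibly overlapping, sets of $d+1$ points, the difference of the $t$-coordinates of their circumcenters multiplied by both signed volumes, and the same for the $x^1$-coordinates.
\end{enumerate}
The expressions in 3 are polynomials by Cramer's rule. They are nonzero, because moving a point that belongs to only one of the sets moves its circumcenter along the normal to the opposite face, and a generic normal has no zero coordinates.

The resulting process $\Pc$ meets every closed unit ball, so its Delaunay cells have circumradii at most $1$. If a cell had more than $d+1$ vertices, two different sets of $d+1$ of them would have the same circumcenter, which is excluded by 1 and 3. This proves (i). For small $\delta$, property (ii) follows from 2, and (iii) follows from 3 since the volumes are bounded above.
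\end{proof}

\begin{thebibliography}{KMW05}

\bibitem[AC18]{AC} S.~Armstrong and P.~Cardaliaguet. Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions. \emph{J. Eur. Math. Soc.}, 20, 2018.

\bibitem[ADH17]{ADH} A.~Auffinger, M.~Damron, and J.~Hanson. \emph{50 years of first-passage percolation}. American Mathematical Society, 2017.

\bibitem[BH19]{BH} G.~Brito and C.~Hoffman. Geodesic rays and exponents in ergodic planar first passage percolation. arXiv:1912.06338.

\bibitem[BHT18]{BHT} O.~Blondel, M.~R. Hil\'ario, and A.~Teixeira. Random walks on dynamical random environments with non-uniform mixing. arXiv:1805.09750.

\bibitem[BL18]{BL18} Y.~Bakhtin and L.~Li. Weakly mixing smooth planar vector field without asymptotic directions. arXiv:1808.05544.

\bibitem[BL19]{BL19} Y.~Bakhtin and L.~Li. Strongly mixing smooth planar vector field without asymptotic directions. arXiv:1903.02733.

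\bibitem[BZZ06]{BZZ} M.~Bramson, O.~Zeitouni, and M.~P.~W. Zerner. Shortest spanning trees and a counterexample for random walks in random environments. \emph{Ann. Probab.}, 34, 2006.

\bibitem[CK16]{CK} J.~Chaika and A.~Krishnan. Stationary coalescing walks on the lattice. arXiv:1612.00434.

\bibitem[CT26]{CT} N.~Chandgotia and A.~Thorat. Finitely dependent processes on subshifts. arXiv:2605.02226.

\bibitem[CV01]{CV} E.~Colli and E.~Vargas. Non-trivial wandering domains and homoclinic bifurcations. \emph{Ergodic Theory Dynam. Systems}, 21, 2001.

\bibitem[DSZ26]{DSZ} A.~Davini, R.~Saona, and B.~Ziliotto. Stochastic homogenization of HJ equations: a differential game approach. \emph{Ann. Inst. H. Poincar\'e C}, 43:883--925, 2026.

\bibitem[Ede90]{Ede} H.~Edelsbrunner. An acyclicity theorem for cell complexes in $d$ dimensions. \emph{Combinatorica}, 10, 1990.

\bibitem[HL05]{HeL} M.~Heveling and G.~Last. Characterization of Palm measures via bijective point-shifts. \emph{Ann. Probab.}, 33, 2005.

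\bibitem[HL16]{HL} A.~E. Holroyd and T.~M. Liggett. Finitely dependent coloring. \emph{Forum Math. Pi}, 4:e9, 2016.

\bibitem[HM95]{HM} O.~H\"aggstr\"om and R.~Meester. Asymptotic shapes for stationary first passage percolation. \emph{Ann. Probab.}, 23, 1995.

\bibitem[KK04]{KK} T.~Komorowski and G.~Krupa. On stationarity of Lagrangian observations of passive tracer velocity in a compressible environment. \emph{Ann. Appl. Probab.}, 14, 2004.

\bibitem[KMW05]{KMW} F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer. On the locality of bounded growth. In \emph{Proc. 24th ACM Symposium on Principles of Distributed Computing}, 2005.

\bibitem[KP97]{KP} T.~Komorowski and G.~Papanicolaou. Motion in a Gaussian incompressible flow. \emph{Ann. Appl. Probab.}, 7, 1997.

\bibitem[MK99]{MK} A.~J. Majda and P.~R. Kramer. Simplified models for turbulent diffusion: theory, numerical modelling, and physical phenomena. \emph{Phys. Rep.}, 314:237--574, 1999.

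\bibitem[OU41]{OU} J.~C. Oxtoby and S.~M. Ulam. Measure-preserving homeomorphisms and metrical transitivity. \emph{Ann. of Math.}, 42, 1941.

\bibitem[PS76]{PS} S.~C. Port and C.~J. Stone. Random measures and their application to motion in an incompressible fluid. \emph{J. Appl. Probab.}, 13, 1976.

\bibitem[ST04]{ST} M.~Sodin and B.~Tsirelson. Random complex zeroes, I. Asymptotic normality. \emph{Israel J. Math.}, 144, 2004.

\bibitem[Tay22]{Tay} G.~I. Taylor. Diffusion by continuous movements. \emph{Proc. London Math. Soc. (2)}, 20, 1922.

\bibitem[Tim24]{Tim} \'A.~Tim\'ar. Finitely dependent random colorings of bounded degree graphs. arXiv:2402.17068.

\bibitem[Zil17]{Zil} B.~Ziliotto. Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample. \emph{Comm. Pure Appl. Math.}, 70, 2017.

\end{thebibliography}
\end{document}
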